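\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\conv}{conv}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{construction}{Construction}

\newcommand{\InOut}[2]{\leavevmode\begin{description}\itemsep0pt
  \item[Input:] #1 \item[Output:] #2\end{description}}
\newenvironment{steps}{\begin{enumerate}[\bfseries(1)]}{\end{enumerate}}

\title{\textbf{Dense cubical complexes,\\ and cubifications of the cube\\
  with \boldmath$n$ vertices and $n^{4/3}$ convex cells}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
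  We construct subdivisions of the $3$-cube into convex combinatorial
  cubes that have $n$ vertices and $\Omega(n^{4/3})$ cells, and that
  leave the boundary of the cube undivided. For hexahedral meshes with
  convex cells the previous record was of order $n\log n$, attained by
  the neighborly cubical polytopes of Joswig and Ziegler (2000). Our
  bound also exceeds the $n^{5/4}$ that Avvakumov and Hubard (2025)
  obtained with curved cells.

  It follows that in every dimension $d\ge3$ the order of growth
  predicted by Kalai's cubical upper bound conjecture is exceeded by a
  power of~$n$, even for spheres that are made of convex cubes and
  subdivide the boundary of a convex polytope. For cubical complexes in
  $\R^3$ that need not fill a ball we obtain $\Omega(n^{3/2})$ cubes.
\end{abstract}

\begin{quote}\small
  \textbf{Keywords:} Cubical complexes, cubifications, cubical upper
  bound problem, hexahedral meshes, dual manifolds\\[1mm]
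  \textbf{MSC 2020 Subject Classification:} 52B05, 52B70, 65N50
\end{quote}

\section{Introduction}

A \emph{cubical complex} is a finite family of convex polytopes, each
combinatorially equivalent to a cube, that is closed under taking faces
and in which any two members meet in a common face. How many $3$-cubes
can such a complex in $\R^3$ have if it has $n$ vertices?

This is also a question about dual manifolds. Schwartz \& Ziegler
\cite{SZ} proved that every normal crossing immersion of a closed
surface in $\R^3$ occurs as a dual manifold of a cubical $4$-polytope.
In their examples of prescribed genus, the number of vertices is a large
multiple of the genus. For any cubical $3$-sphere the dual manifolds
have total Euler characteristic
\begin{equation}\label{eq:chi}
   f_1-2f_2+3f_3\ =\ f_0-f_3 .
\end{equation}
So to get much topology from few vertices one needs many more cubes than
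vertices.

No two cubes share a long diagonal, which gives $4f_3\le\binom n2$;
compare Jockusch \cite{Jockusch}. Kalai conjectured that neighborly
cubical spheres have the largest face numbers (see \cite{BBC}). Joswig
\& Ziegler \cite{JZ} realized such spheres by polytopes. In dimension
four these have $\frac14n(\log_2n-2)$ facets, and as far as we know no
cubical complexes in $\R^3$ with a larger order of growth than their
Schlegel diagrams have been published. If the cubes may be curved, then
much more is possible: Avvakumov \& Hubard \cite{AH} constructed
topological cubical $d$-spheres with $\Omega(n^{5/4})$ facets.

Convexity of the cells is a severe constraint here. Each quadrangle
imposes an equation on the $3n$ vertex coordinates, so a dense complex
has to solve far more equations than it has unknowns. Moreover, the
holes of a dense complex have to be filled without subdividing its
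faces, which is the notoriously hard step in hexahedral meshing
\cite{BEE,Eppstein}. In this paper we develop construction techniques
that deal with both difficulties. They yield the following results.

\begin{itemize}\itemsep1mm
\item Every combinatorial $3$-cube has a subdivision into convex cubes,
  with undivided boundary, that has at most $n$ vertices and at least
  $c\,n^{4/3}$ facets, for an absolute constant $c>0$
  (Section~\ref{sec:main}).
\item For every $d\ge3$ the boundary of the $(d+1)$-cube has
  subdivisions into convex $d$-cubes with $n$ vertices and
  $\Omega(n^{4/3})$ facets (Section~\ref{sec:consequences}).
\item There are cubical complexes in $\R^3$ with $n$ vertices and at
  least $n^{3/2}/32$ cubes of dimension three, for arbitrarily large $n$
  (Section~\ref{sec:consequences}).
\item Any geometric hexa mesh can be changed inside a single cell so
  that it has $n$ vertices and $\Omega(n^{4/3})$ cells
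  (Section~\ref{sec:meshing}).
\end{itemize}
Our subdivisions are not regular, so they do not decide the upper bound
problem for cubical $4$-polytopes; see Section~\ref{sec:next}.

The plan is as follows. We build a ``book'' with $O(D)$ pages, each of
which has about $D^2$ convex quadrangles, although the whole book has
only $O(D^2)$ vertices. We place a tiny copy of part of the book at each
vertex of the graph $K_{D,D}$, and join the copies by prisms over the
pages. This gives about $D^4$ cubes on $O(D^3)$ vertices. The boundary
of their union has only $O(D^2)$ faces, and a fixed ``adapter'' connects
it to a mesh of the complement.

Several ingredients have ancestors. Sharing vertices among many cells
that are arranged around a line is the idea behind the almost disjoint
triangles of K\'arolyi \& Solymosi \cite{KS}. Stacking many parallel
layers to outweigh the cost of a filling comes from Eppstein, Kuperberg
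\& Ziegler \cite{EKZ}. A buffer layer next to subdivided tetrahedra is
used by Eppstein \cite{Eppstein}. Our adapter moves a pattern by
successive projections, as do the Hexhoop templates of Yamakawa \&
Shimada \cite{YS} and of Schwartz \& Ziegler \cite{SZ}.

\section{Basics}

For polytopal complexes, fans, regular subdivisions and Schlegel
diagrams we refer to \cite{Ziegler}. Quadrangles are always strictly
convex. A \emph{cubification} of a combinatorial $3$-cube $C$ is a
cubical complex with support $C$ that has the six facets of $C$ among
its faces. All constants hidden in $O(\cdot)$ are absolute.

\subsection{Homogeneous coordinates}\label{sec:cones}

A polytope in $\R^4$ whose affine hull misses the origin stands for the
cone that it spans. A complex of such polytopes is then a fan. We return
to three dimensions by intersecting with a \emph{chart}, that is, with
an affine hyperplane that misses the origin and meets all rays of the
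fan.

Two simplicial cones meet in the face spanned by their common generators
if and only if some linear form vanishes on these, is positive on the
other generators of the first cone, and is negative on the other
generators of the second. Thus we have the following \emph{stability
principle}: a finite simplicial fan remains a fan, of the same
combinatorial type, if its generators are moved slightly.

\subsection{Polygons}

\begin{lemma}\label{lem:polygon}
  Let an even number $k$ of points, including all corners, be marked on
  the boundary of a convex polygon. Then the polygon has a subdivision
  into quadrangles whose vertices are the marked points and $k$ interior
  points.
\end{lemma}

\begin{proof}
  Project the marked points radially to a small circle around an
  interior point. This yields a ring of $k$ quadrangles around a
  strictly convex $k$-gon. Cut the latter into quadrangles along
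  diagonals.
\end{proof}

\subsection{From convex pieces to cubes}

Let a $3$-dimensional region be decomposed into finitely many convex
\emph{pieces}, not necessarily face-to-face, such that each facet of a
piece either lies in the boundary of the region or is covered by other
pieces. A \emph{tile} is a facet of the first kind, or a $2$-dimensional
intersection of two pieces. A \emph{node} is a corner of a tile, or a
point in which two sides of tiles cross. The \emph{size} of the
decomposition is the number of pairs of a tile and a node on it.

The \emph{standard pattern} on a parallelogram is obtained by cutting it
along both diagonals, and then joining the centroid of each triangle to
the midpoints of its sides. It has twelve quadrangles, and it bisects
each side of the parallelogram.

\begin{lemma}\label{lem:pieces}
  A region with a decomposition of size $I$ has a cubical subdivision
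  with $O(I)$ vertices. Suppose that the boundary tiles are given as
  parallelograms in $\R^4$, that common corners are given by the same
  vectors, and that these tiles carry no nodes but their corners. Then
  the subdivision can be chosen to induce the standard pattern on each
  boundary tile.
\end{lemma}

\begin{proof}
  Subdivide the sides of the tiles at the nodes. Cone each tile from a
  relative interior point, and then cone each piece from an interior
  point. This is a triangulation with $O(I)$ tetrahedra. Choose a vector
  on the ray of each of its vertices, and cut each simplicial cone
  $\{\sum c_iu_i: c_i\ge0\}$ into the four parts $\{c_j=\max_i c_i\}$.
  These are cones over cubes, and they fit together. For a boundary
  parallelogram we cone from its center, and we take its corners and its
  center as the vectors.
\end{proof}

\section{The adapter}\label{sec:adapter}

On the orthant of all $(\alpha,\alpha',\beta,\beta')\in\R^4_{\ge0}$
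consider the function $\kappa=(\alpha+\alpha')/(\beta+\beta')$. The cone
$M=\{1\le\kappa\le3\}$ is a cone over a combinatorial cube. Its facet
$\kappa=3$ is given by the parallelogram $\alpha+\alpha'=3$,
$\beta+\beta'=1$.

\begin{construction}[Adapter]\label{con:adapter}
\InOut{The cone $M$.}{A cubical subdivision of $M$ in which the facet
  $\kappa=1$ is undivided, while the facet $\kappa=3$ carries the
  standard pattern.}
\begin{steps}
\item In the chart $\beta+\beta'=1$, the part $1\le\kappa\le2$ is the
  product of a trapezoid and a segment. Mark the corners of the
  trapezoid, the midpoint of its side $\kappa=2$, and the midpoint of
  one of its two non-parallel sides. Apply Lemma~\ref{lem:polygon}, and
  multiply by the segment. The face $\kappa=2$ is now cut in two along
  $\alpha=\alpha'$.

\item In the chart $\alpha+\alpha'=6$, the part $2\le\kappa\le3$ is a
  product $J\times Z$, where $J$ is a segment and
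  $Z=\{(\beta,\beta')\in\R^2_{\ge0}:2\le\beta+\beta'\le3\}$. In $Z$
  take the points
  \[
  \begin{array}{llll}
   A_0=(2,0), & A_1=(\frac{17}8,\frac18), & A_2=(\frac94,0),\\[1mm]
   B_0=(0,2), & B_1=(\frac14,\frac94),    & B_2=(\frac52,0),
              & E=(0,\frac52).
  \end{array}
  \]
  Then $Z$ is the union of the trapezoids $A_0B_0B_1A_1$ and
  $A_1B_1B_2A_2$, the triangles $A_0A_1A_2$ and $B_0B_1E$, and the
  trapezoid $Z'=Z\cap\{\beta+\beta'\ge\frac52\}$.

\item Put the standard pattern on $J\times[A_0,B_0]$, which is the facet
  $\kappa=3$. Project it in the direction $(1,1)$ to $J\times[A_1,B_1]$,
  and from there in the direction $(1,-1)$ to $J\times[A_2,B_2]$. In
  each of the two steps every quadrangle sweeps out a combinatorial
  cube.

\item In each of the two triangles mark the corners and the midpoint of
  the side that lies on a coordinate axis. In $Z'$ mark the corners, the
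  point $B_1$, and the midpoint of one side on a coordinate axis. Apply
  Lemma~\ref{lem:polygon} to these three polygons, and multiply by the
  bisected segment~$J$. Since the standard pattern bisects the sides of
  its parallelogram, the result fits with Step~(3). It also fits with
  Step~(1).
\end{steps}
\end{construction}

We do not care how the four facets of $M$ in the coordinate hyperplanes
are subdivided. Copies of the adapter will only be glued along equal
faces, by the identity map.

\section{A book with many quadrangles}\label{sec:book}

Fix an integer $D\ge3$, and let $h=2D$. We work in $\R^3$ with
coordinates $(x,y,z)$. A \emph{slice} is a plane on which $x$ is
constant. Vectors parallel to the slices are written as pairs $(y,z)$.
For a large number $T$ and integers $t$ we set
\[
   b_t=(1,T^{\,t-1/2}),\qquad k_t=(1,T^{\,t}),\qquad
   b_+=(-1,2),\qquad b_-=(2,-1),\qquad k_*=(-1,-1).
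\]
Let $K_t\ni k_t$ be the open cone spanned by $b_t$ and $b_{t+1}$, and
let $K_*\ni k_*$ be the open negative quadrant.

\subsection{Spine, rungs and fins}

Let $a_\pm=(\pm(4h+2),0,0)$, $\gamma(0)=0$, and
\[
  \gamma(-k)=k\,(-1,\,T^{\lceil k/2\rceil},\,0),\qquad
  \gamma(k)=k\,(1,\,0,\,T^{\lceil k/2\rceil})\qquad(1\le k\le 2h).
\]
The \emph{spine} is the $x$-monotone path with the vertices
\[
  4a_-,\ 3a_-,\ a_-,\ \tfrac12a_-,\ \gamma(-2h),\ \dots,\ \gamma(2h),\
  \tfrac12a_+,\ a_+,\ 3a_+,\ 4a_+ .
\]
For $1\le i,j\le h$ its edges $\ell_i=[\gamma(-2i+1),\gamma(-2i)]$ and
$r_j=[\gamma(2j-1),\gamma(2j)]$ are called \emph{radial}. They lie on
lines through the origin. Hence
\[
   \rho_{ij}\ :=\ \conv(\ell_i\cup r_j)
\]
is a planar quadrangle, which we call a \emph{rung}. Its other two sides
are its \emph{inner chord} $[\gamma(-2i+1),\gamma(2j-1)]$ and its
\emph{outer chord} $[\gamma(-2i),\gamma(2j)]$. The slices of $\rho_{ij}$
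are segments that run in the direction $k_{j-i}$ towards the outer
chord.

\begin{lemma}\label{lem:slope}
  Let $T$ be sufficiently large, and let $-2i+1<k<2j-1$. Then the vector
  that leads from $\gamma(k)$, within its slice, to the inner chord of
  $\rho_{ij}$ lies in $K_{j-i}$.
\end{lemma}

\begin{proof}
  In this slice the chord is at the point $(\lambda T^i,\mu T^j)$, where
  $\lambda,\mu>0$ do not depend on $T$. The last two coordinates of
  $\gamma(k)$ are nonnegative and at most $2hT^{i-1}$ and $2hT^{j-1}$,
  respectively. So for $T\to\infty$ the difference is a positive vector
  of slope $(\mu/\lambda+o(1))\,T^{j-i}$.
\end{proof}

We fix such a $T$. To each radial edge we attach two thin triangles. The
\emph{late fin} has its tip at the midpoint of the edge plus $(0,\eta)$,
and the \emph{early fin} has its tip at the midpoint plus $(\eta,0)$.
Here $\eta>0$ is small.

\subsection{Pages}

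Consider two $x$-monotone paths with the same end points. Suppose that
in each slice through an inner vertex of either path, the vector from
the first path to the second one lies in a convex cone~$K$. The segments
given by these vectors divide the gap between the paths into skew
quadrilaterals and two triangles. We span each quadrilateral by two
triangles, and call the result the \emph{strip} between the paths. Each
of its triangles has a side in a slice. Thus every slice of the strip is
a path with all steps in $K$.

\begin{construction}[Page]\label{con:page}
\InOut{An integer $t$ with $1-D\le t\le D$, or the symbol $t=*$.}
  {A polyhedral disk $\Lambda_t$. Each slice of $\Lambda_t$ is a path,
   possibly a single point, that starts on the spine or on the boundary
   of a fin and has all its steps in $K_t$.}
\begin{steps}
\item \textbf{Base path.} The rungs of $\Lambda_t$ are the $\rho_{ij}$
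  with $j-i=t$. There are at least $D$ of them. Start with the spine.
  Replace each radial edge that belongs to none of these rungs by the
  other two sides of its late fin if $t>0$, and of its early fin if
  $t<0$. We say that $\Lambda_t$ is \emph{attached} to these fins; they
  are not part of $\Lambda_t$. The page $\Lambda_*$ has no rungs, and
  its base path is the spine itself.

\item \textbf{Rungs.} Go through the rungs in the order of increasing
  $i$. For each of them, add the strip from the current path to the
  inner chord, and then add the rung. The current path now runs along
  the outer chord. The strip exists for $K=K_t$ by
  Lemma~\ref{lem:slope}. The first strip may start from tips of fins,
  which is no problem since $K_t$ is open and convex and $\eta$ is
  small.

\item \textbf{Roof.} Let $w_t=Wk_t$, in the slice $x=0$. Add the strip
  from the current path to the path $\frac12a_-,\frac12w_t,\frac12a_+$.
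  It exists for $K=K_t$ if $W$ is large.

\item \textbf{Frames.} The segments $[a_-,w_t]$ and $[a_+,w_t]$ are the
  \emph{rim edges} of the page. For each rim edge $e$ add three
  trapezoids: the \emph{inner frame} $\conv(\frac12e\cup e)$, the
  \emph{middle frame} $\conv(e\cup3e)$, and the \emph{outer frame}
  $\conv(3e\cup4e)$. Their slices have the direction $k_t$.
\end{steps}
\end{construction}

Each page has $O(D)$ polygons and $O(D)$ vertices. The strips put new
vertices on chords and on roofs, but not on the spine or on the fins.
The integers $t$ for which a given radial edge lies in a rung of
$\Lambda_t$ form an interval that contains $0$. The pages after this
interval are attached to the late fin of the edge, and the pages before
it are attached to the early fin.

\subsection{Cross-sections}

For two pages $\Lambda,\Lambda'$ let $X(\Lambda,\Lambda')$ be the union
of these pages and of the fins to which exactly one of them is attached.
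We use the following \emph{cross-sections}, each of which comes with a
\emph{direction}:
\[
\begin{array}{lll}
  X_t=X(\Lambda_{t-1},\Lambda_t) & \text{with direction }b_t,
      &\text{for }1-D<t\le D,\\[1mm]
  X^+_t=X(\Lambda_t,\Lambda_*)   & \text{with direction }b_+,
      &\text{for }0\le t\le D,\\[1mm]
  X^-_t=X(\Lambda_*,\Lambda_t)   & \text{with direction }b_-,
      &\text{for }1-D\le t\le 0.
\end{array}
\]

\begin{lemma}[``Junction lemma'']\label{lem:junction}
  Distinct pages meet only in their base paths, and a page meets the
  fins and the spine only in its base path. For $1\le p\le D$ the
  cross-sections
  \[
     X^-_{p-D},\quad X_{p-D+1},\ \dots,\ X_p,\quad X^+_p
  \]
  have the following properties.
  \begin{enumerate}[\rm(i)]\itemsep0pt
  \item Projection along its direction maps each of them bijectively to
    a quadrilateral region. This is bounded by the images of the four
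    edges $4e$, where $e$ is a rim edge of one of its two pages.
  \item If $X,X'$ are two of them, with directions $b,b'$, then
    $(X+\R_{\ge0}b)\cap(X'+\R_{\ge0}b')=X\cap X'$.
  \item A page or fin that occurs in one of them occurs in exactly two.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Fix a slice that meets the spine, and call their common point the
  root. The \emph{branch} of $\Lambda_t$ starts at the root, crosses the
  fin to which $\Lambda_t$ is attached in this slice (if any), follows
  $\Lambda_t$, and continues as an infinite ray in the direction $k_t$.
  Two branches may begin with the same fin. Beyond that they are
  disjoint. Indeed, for $t<t'$ the remaining steps of the first branch
  lie in $K_t$ or have the direction $(1,0)$, so they point strictly to
  the right of $b_{t'}$. Those of the second branch lie in $K_{t'}$ or
  have the direction $(0,1)$, so they point strictly to the left of
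  $b_{t'}$. The branch of $\Lambda_*$ runs into the negative quadrant
  and all others into the nonnegative one. Thus the branches form a
  plane tree, and a fin to which no page is attached meets this tree
  only in the root. This proves the first sentence.

  Now keep only the branches of $\Lambda_{p-D},\dots,\Lambda_p$ and
  $\Lambda_*$. Let $X=X(\Lambda,\Lambda')$ be one of the listed
  cross-sections, with direction $b$, and let $\Gamma$ be the two-way
  infinite path in the tree between the ends of the two branches. Beyond
  their common part, all steps of the branch of $\Lambda$ point strictly
  to the right of $b$, and all steps of the branch of $\Lambda'$
  strictly to the left. For $b=b_t$ we have just seen this, and for
  $b=b_\pm$ it holds by the choice of these two vectors. Hence $\Gamma$
  meets each line of direction $b$ exactly once. The slice of $X$ is the
  part of $\Gamma$ between the two infinite rays, which gives~(i).

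  The open set $\Gamma+\R_{>0}b$ has the boundary $\Gamma$. Each
  component of the rest of the tree contains the infinite ray of another
  branch, and this ray eventually stays outside of $\Gamma+\R_{>0}b$. So
  $\Gamma+\R_{>0}b$ is a component of the complement of the tree.
  Different cross-sections give different components, since the paths
  $\Gamma$ differ. This gives~(ii).

  For (iii), go once around the cyclic sequence
  $\Lambda_*,\Lambda_{p-D},\dots,\Lambda_p$. The pages that are attached
  to a given fin form an interval in it that avoids $\Lambda_*$. If this
  interval is not empty, then we enter it once and leave it once.
\end{proof}

\subsection{The quadrangulated book}

\begin{proposition}\label{prop:book}
  The union of all pages and fins has a subdivision $\mathcal B$ into
  quadrangles with $O(D^2)$ vertices, in which the middle and outer
  frames are undivided, and every rung contains at least $2D-3$
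  quadrangles.
\end{proposition}

\begin{proof}
  Mark all vertices constructed so far. Cut each radial edge into $2D$
  equal parts by further marks. Leave the sides of the middle and outer
  frames and the segments $[\frac12w_t,w_t]$ undivided. Bisect every
  other segment between consecutive vertices on a side of a polygon.
  Then all fins, triangles of strips, and inner frames have an even
  number of boundary segments, and we apply Lemma~\ref{lem:polygon} to
  them.

  In a rung $\rho_{ij}$, number the marks on $\ell_i$ and on $r_j$ by
  $0,\dots,2D$, starting from the inner chord. Join mark $k$ of $\ell_i$
  to mark $k+1$ of $r_j$, for $1\le k\le 2D-2$. This produces $2D-3$
  quadrangles \emph{without any new vertex}, and two end polygons. An
  end polygon is bounded by three segments on radial edges, one new
  segment, and an even number of segments on a chord. We apply
  Lemma~\ref{lem:polygon} to it as well.

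  The spine, the fins and the page $\Lambda_*$ have $O(D^2)$ vertices
  altogether. In any other page the radial edges occur only in rungs, so
  each of these $2D$ pages adds only $O(D)$ vertices.
\end{proof}

\section{A dense complex of tubes}\label{sec:tubes}

\subsection{The construction}

We pass to $\R^4$ with coordinates $(x,y,z,w)$, and place the book in
the hyperplane $w=0$. Our chart is $y+z=1$. In this chart the direction
of the $x$-axis is called \emph{vertical}.

\begin{construction}[Tubes]\label{con:tubes}
\InOut{The quadrangulated book $\mathcal B$.}
  {A $3$-dimensional cubical complex $\mathcal N$ with $O(D^3)$ vertices
   and at least $2D^3(2D-3)$ facets.}
\begin{steps}
\item \textbf{Main edges.} For a small $\delta>0$ and $1\le p,q\le D$
  let
  \[
     P_p=(\delta,\,T^{-p},\,0,\,1),\qquad
     Q_q=(\delta,\,0,\,T^{\,q-D-1/2},\,-1).
  \]
  In the chart, the points $P_p$ and the points $Q_q$ lie on two skew
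  lines. So the \emph{main edges} $[P_p,Q_q]$ meet only in common end
  points. The edge $[P_p,Q_q]$ gets the cross-section $X_{p+q-D}$. Note
  that $P_p+Q_q$ lies in $w=0$, and that its direction tends to
  $b_{p+q-D}$ for $\delta\to0$.

\item \textbf{Auxiliary edges.} Choose vectors $R_p^+$ near $b_+$ and
  $R_p^-$ near $b_-$ in the hyperplane $w=0$. The edges $[P_p,R_p^+]$
  and $[Q_p,R_p^+]$ get the cross-section $X_p^+$. The edges
  $[P_p,R_p^-]$ and $[Q_p,R_p^-]$ get the cross-section $X^-_{p-D}$. We
  choose the $R_p^\pm$ one after the other in general position. Then in
  the chart all edges meet only in common end points, and no vertical
  line meets three auxiliary edges.

\item \textbf{Tubes.} Let $\eps>0$ be small. The \emph{tube} over an
  edge $[U,U']$ consists of the prisms
  \[
       \eps F+[U,U'],
  \]
  where $F$ ranges over the quadrangles of $\mathcal B$ in the
  cross-section of the edge.

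\item \textbf{Parity.} Bisect the edges $[P_p,R_p^\pm]$, and with them
  all prisms in their tubes. Now the graph of all edges is bipartite.
  The prisms and their faces form $\mathcal N$.
\end{steps}
\end{construction}

The prisms over middle frames are called \emph{sleeves}, and those over
outer frames are called \emph{buffers}. All other prisms form the
\emph{core}. The faces $4\eps e+[U,U']$ of the buffers, for rim edges
$e$, are the \emph{outer faces} of $\mathcal N$.

\subsection{Correctness}

\begin{proposition}\label{prop:tubes}
  If first $\delta$ and the distances $|R_p^\pm-b_\pm|$, and then
  $\eps$, are chosen small enough, then $\mathcal N$ is a cubical
  complex in the chart $y+z=1$. It has $O(D^3)$ vertices and $O(D^2)$
  sleeves and buffers, and its core has at least $2D^3(2D-3)$ facets.
  The boundary of its support $N$ is the union of the outer faces.
\end{proposition}

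\begin{proof}
  Step (4) does not affect the property of being a complex, so we
  disregard it at first.

  Let $U$ be $P_p$ or $Q_p$. The cross-sections of the edges at $U$ are
  exactly those listed in Lemma~\ref{lem:junction}. For such a
  cross-section, with direction $b$, and for each of its quadrangles $F$
  take the cone in $\R^3\times\R$ spanned by $F\times\{1\}$ and $(b,0)$.
  By parts (i) and (ii) of the lemma these are $4$-dimensional cones
  that form a fan. If we cut the quadrangles along diagonals, then the
  stability principle applies. So they still form a fan if the rays
  through the vectors $(b,0)$ are moved slightly.

  Now apply the linear isomorphism $\Phi(a,s)=\eps a+sU$. It maps
  $F\times\{1\}$ to $\eps F+U$. For an edge $[U,U']$ we have
  \[
    \eps\,\Phi^{-1}(U'-U)\ =\
    \begin{cases}
       (U+U',\,-2\eps) & \text{for a main edge,}\\
       (U',\,-\eps)    & \text{for an auxiliary edge.}
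    \end{cases}
  \]
  In both cases the ray through this vector is as close as we wish to
  the ray through $(b,0)$, where $b$ is the direction of the
  cross-section of the edge. Hence the cones spanned by $\eps F+U$ and
  $U'-U$ form a fan. The prism $\eps F+[U,U']$ arises from such a cone
  by cutting off the ray through $U'-U$, and these cuts agree on common
  faces. Thus the prisms are combinatorial cubes, and the tubes at $U$
  form a complex.

  The two tubes at $R_p^\pm$ lie in $w\ge0$ and in $w\le0$,
  respectively. They meet $w=0$ in the same faces $\eps F+R_p^\pm$.
  Finally, $y+z$ is positive on all edges. So for small $\eps$ the chart
  meets all rays, and tubes over disjoint edges are disjoint.

  The graph has $6D$ vertices, and each contributes $O(D^2)$ vertices
  to~$\mathcal N$. Each of its $O(D^2)$ edges has four sleeves and four
  buffers. Each of the $D^2$ main edges has at least $2D$ rungs in its
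  cross-section, which gives the bound for the core. By
  Lemma~\ref{lem:junction}(i) and (iii), the outer faces are exactly the
  $2$-faces that lie in only one prism.
\end{proof}

\begin{lemma}\label{lem:sleeves}
  The sleeves have a cubical subdivision with $O(D^2)$ vertices that
  fits with the core, and that induces the standard pattern on each
  parallelogram $3\eps e+[U,U']$.
\end{lemma}

\begin{proof}
  Color the vertices of the graph black and white. Consider the sleeve
  for a rim edge $e=[a_\pm,w_t]$ and an edge $[U,U']$ with $U$ black.
  Its cone is the image of $M$ under the linear isomorphism
  \[
    (\alpha,\alpha',\beta,\beta')\ \longmapsto\
    \alpha\,\eps a_\pm+\alpha'\,\eps w_t+\beta\,U+\beta'\,U' .
  \]
  Use this map to insert the adapter. If two sleeves have a common face,
  then it comes from the same face of $M$ for both, and the two maps
  agree there. A sleeve meets the core only in the image of the
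  undivided facet $\kappa=1$.
\end{proof}

\section{Filling the complement}\label{sec:complement}

The planes of the $O(D^2)$ outer faces would cut the complement of $N$
into $O(D^6)$ convex pieces. This already leads to the exponent $7/6$,
if one lengthens the spine. For the exponent $4/3$ we need a more
economical decomposition.

\begin{proposition}\label{prop:complement}
  Let $\Omega$ be a box in the chart that contains $N$ in its interior.
  For small $\eps$, the closure of $\Omega\setminus N$ has a
  decomposition into convex pieces which, together with the buffers, has
  size $O(D^3)$.
\end{proposition}

\begin{proof}
  \emph{Layers.} Cut $\Omega$ by the vertical \emph{middle plane} $y=z$,
  which contains no vertex of $\mathcal N$. In the half $y\ge z$, the
  function $(x+\delta w)/y$ has the constant value $2\delta T^p$ on all
  main edges at $P_p$. We separate these $D$ values by $D-1$ level
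  planes. In the half $y\le z$ we do the same with $(x-\delta w)/z$ and
  the main edges at the $Q_q$. This cuts $\Omega$ into $2D$ convex
  \emph{layers}, each with a bounded number of facets. For small $\eps$,
  a layer meets only the main tubes at a single vertex, and possibly the
  auxiliary tubes. So it meets $O(D)$ outer faces; we call them the
  outer faces \emph{of the layer}.

  \emph{Bounded depth.} Vertical projection maps $a_\pm$ to $0$. So the
  image of an outer face is a $2$-dimensional ribbon, the projection of
  $[0,4\eps w_t]+[U,U']$, and each ribbon comes from two outer faces of
  its tube. In the plane, the half-strips $[0,4w_{t-1}]+\R_{\ge0}b_t$
  and $[0,4w_t]+\R_{\ge0}b_t$ lie in consecutive sectors and form a
  complex. Hence the argument of Proposition~\ref{prop:tubes}, in one
  dimension less, shows that the ribbons of the main edges at one vertex
  have disjoint interiors. Moreover, no vertical line meets the tubes
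  over three of the auxiliary edges. Thus a generic vertical line meets
  only a bounded number of the outer faces of a given layer.

  \emph{Pieces.} Cut each layer by the vertical planes through the edges
  of its outer faces. The $O(D)$ cutting polygons are the \emph{walls}
  of the layer. They divide it into convex columns. An outer face that
  meets the interior of a column cuts completely across it, and outer
  faces do not cross each other. So they divide the columns into convex
  parts. Our pieces are the parts outside of $N$.

  \emph{Size.} Call the walls, the facets of layers, and the outer faces
  \emph{plates}. The tiles that lie in no plate are $O(D^2)$ faces of
  buffers. Their nodes, other than corners, lie on edges of outer faces,
  and each such edge belongs to only one of these tiles. By Euler's
  formula in each plate, it is therefore enough to show that there are
  $O(D^3)$ pairs of a plate and a node on it. Every such node lies in
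  three plates whose planes meet only in that point.

  (a) Consider a node in the interior of a layer. It lies on an outer
  face, since the walls are vertical. It lies on at least two walls,
  since outer faces meet only along their edges and vertices. If $k\ge2$
  walls contain a vertical line, then there are $2k$ sectors around it.
  The image of each outer face of the layer that meets the line covers
  one of these sectors near the line. By bounded depth there are $O(k)$
  such faces. So the line contributes $O(k^2)$ pairs of a wall and a
  node. Two walls share at most one line, hence $\sum k^2=O(D^2)$ in
  each layer.

  (b) A wall has a bounded number of sides. A node in the relative
  interior of a side lies in a plate whose plane does not contain that
  side. If the side is not in the middle plane, then this plate belongs
  to one of at most two layers. If it is in the middle plane, then it is
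  vertical, so the plate is not a wall; it is a facet of some layer, or
  an outer face of the layer of the wall. In both cases there are $O(D)$
  candidates. Thus each of the $O(D^2)$ walls has $O(D)$ nodes on its
  boundary.

  (c) By (a) and (b) there are $O(D^3)$ pairs of a wall and a node. A
  node on no wall lies in at most one outer face, and hence on an edge
  of a layer. There are $O(D)$ such edges, each with $O(D)$ such nodes.
  So there are $O(D^3)$ nodes in total. A node that is not a vertex of
  $\mathcal N$ lies in a bounded number of plates other than walls. The
  corners of outer faces form $O(D^2)$ pairs with such plates. This
  completes the count.
\end{proof}

\section{Main theorem (dense cubifications)}\label{sec:main}

\begin{theorem}\label{thm:main}
  There is a constant $c>0$ such that, for every $n\ge8$, every
  combinatorial $3$-cube has a cubification with at most $n$ vertices
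  and at least $c\,n^{4/3}$ facets.
\end{theorem}

\begin{proof}
  Let $S=[-1,1]^2$. We subdivide the ring of the four facets $e\times S$
  of the $4$-cube $S\times S$, where $e$ ranges over the edges of $S$,
  and we leave its boundary squares $e\times e'$ undivided.

  The ring consists of the four boxes $e\times\frac13S$ and the sixteen
  cubes $e\times\conv(e'\cup\frac13e')$. Color the corners of $S$
  alternately black and white, and write $e=[u,u']$ and $e'=[v,v']$ with
  $u,v$ black. Then the cone over $e\times\conv(e'\cup\frac13e')$ is the
  image of $M$ under
  \[
    (\alpha,\alpha',\beta,\beta')\ \longmapsto\
    (\alpha u+\alpha'u',\ \beta v+\beta'v').
  \]
  We insert sixteen adapters by these maps. They fit together, they
  leave the squares $e\times e'$ undivided, and they induce the standard
  pattern on the rectangles $e\times\frac13e'$.

  Cut one of the four boxes into a smaller concentric box and six
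  frusta. Identify the cone over the smaller box linearly with the cone
  over $\Omega$. Into it put the core of $\mathcal N$ and the subdivided
  sleeves of Lemma~\ref{lem:sleeves}.

  The rest of the ring is decomposed into convex pieces: three boxes,
  six frusta, the pieces of Proposition~\ref{prop:complement}, and the
  buffers. This decomposition still has size $O(D^3)$. Its boundary
  tiles are the rectangles $e\times\frac13e'$ and the parallelograms
  between the sleeves and the buffers. The former are disjoint from
  $\Omega$, and the latter lie in the interior of $N$. So they carry no
  nodes but their corners. By Lemma~\ref{lem:pieces} we can fill this
  region by cubes, with $O(D^3)$ vertices and with the standard pattern
  on all boundary tiles.

  Now take the Schlegel diagram of $S\times S$ based at a facet outside
  the ring. The Schlegel map is projective on each facet. So we get a
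  cubification of the standard cube with $O(D^3)$ vertices and at least
  $2D^3(2D-3)$ facets.

  For an arbitrary combinatorial $3$-cube $C$ we use the connector of
  Schwartz \& Ziegler \cite[Sect.~3.6]{SZ}. After a projective
  transformation $C$ has a square face, and then $C\times[0,1]$ has a
  box as a facet. Its Schlegel diagram based at $C\times\{0\}$ is a
  cubification of $C$ that has a projective image of the standard cube
  as a cell. We insert our cubification into this cell.

  Finally, for large $n$ take $D$ to be a small constant times
  $n^{1/3}$. For the remaining values of $n$ take the undivided cube and
  adjust $c$.
\end{proof}

\section{Consequences}\label{sec:consequences}

\subsection{Cubical balls and spheres in all dimensions}

\begin{corollary}
  For each $d\ge3$ there is a constant $c_d>0$ such that, for all large
  $n$, both the $d$-cube and the boundary of the $(d+1)$-cube have
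  cubical subdivisions with at most $n$ vertices and at least
  $c_d\,n^{4/3}$ facets.
\end{corollary}

\begin{proof}
  Let $\mathcal C$ be a cubification of $[0,1]^3$ from
  Theorem~\ref{thm:main}. Take $\mathcal C\times[0,1]^{d-3}$, and the
  boundary complex of $\mathcal C\times[0,1]^{d-2}$.
\end{proof}

Neighborly cubical $d$-spheres have at most $n(\log_2 n)^{d}$ facets. So
Kalai's conjecture fails by a power of $n$ for cubical spheres that are
realized by complete fans. For $d=3$, equation~\eqref{eq:chi} shows that
the dual manifolds of these spheres have total Euler characteristic
$-\Omega(n^{4/3})$.

\subsection{Cubical complexes that do not fill a ball}

\begin{corollary}
  For each $D\ge3$ there is a cubical complex in $\R^3$ with $16D^2$
  vertices and at least $2D^3$ cubes of dimension three.
\end{corollary}

\begin{proof}
  Take the prisms $\eps\rho+[P_p,Q_q]$, where $\rho$ is an undivided
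  rung in $X_{p+q-D}$. Two distinct rungs are disjoint or share one
  radial edge. So these prisms form a complex, by the proof of
  Proposition~\ref{prop:tubes}. There are $4h=8D$ vertices at each of
  the $2D$ points $P_p$ and $Q_q$, and at least $2D$ prisms over each of
  the $D^2$ main edges.
\end{proof}

\section{Applications to hexa meshing}\label{sec:meshing}

In the terminology of \cite{BEE,SZ}, a \emph{geometric hexa mesh} is a
pure $3$-dimensional cubical complex in $\R^3$. Tetrahedral meshes can
have quadratically many cells. A mesh of parallelepipeds, in contrast,
has no more cells than vertices, since the solid angles of each cell add
up to a full angle. Theorem~\ref{thm:main} shows that for general convex
cells no bound of the form $n^{1+o(1)}$ holds, whatever the domain and
its boundary mesh may be.

\begin{corollary}
  Let a geometric hexa mesh with $n_0$ vertices be given. For every
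  $n\ge2n_0$ it can be refined inside any one of its cells to a
  geometric hexa mesh with the same boundary, at most $n$ vertices, and
  at least $c\,(n/2)^{4/3}$ cells. \qed
\end{corollary}

\section{The next step}\label{sec:next}

There remains a gap between our exponents $4/3$ and $3/2$ and the
exponent $2$ of the upper bound. It also remains to decide whether
cubical $4$-polytopes can have more than $O(n\log n)$ facets. Here our
complexes are of no direct help.

\begin{proposition}
  The cubifications obtained from $\mathcal N$ in
  Section~\ref{sec:main} are not regular.
\end{proposition}

\begin{proof}
  Let $\sigma$ be an edge of $\mathcal B$ inside $[\gamma(0),\gamma(1)]$,
  with direction vector $s$. It lies in all cross-sections. The linear
  spans of the edges $\eps\sigma+P_p$ and $\eps\sigma+Q_q$ all contain
  $s$, and these edges are joined by the quadrangles
  $\eps\sigma+[P_p,Q_q]$. Suppose that the complex lifts to faces of a
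  convex cone in $\R^5$. The lifting is linear on each quadrangle, so
  the spans of all lifted edges contain the same lift $\hat s$ of $s$.
  Modulo $\hat s$, the edges become extreme rays and the quadrangles
  become $2$-faces of a cone in $\R^4$. Then the graph of a polytope of
  dimension at most three contains $K_{D,D}$, which is impossible for
  $D\ge3$.
\end{proof}

Thus in a cubical $4$-polytope, a connected family of concurrent edges
that are joined by quadrangles always forms a planar graph. Our tubes
owe the flatness of their faces to exactly such families, so a polytopal
example will need a different source of coplanarities.

\end{document}
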